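# The Beilinson–Gaitsgory corollary of the b-function lemma, by clearing denominators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beilinson and Gaitsgory showed that a finitely generated extension of $M\otimes f^s$ specializes to $j_*$ for $s\ll0$ and to $j_!$ for $s\gg0$. Their proof of the second statement uses derived duality for families of D-modules. We verify the universal property of $j_!$ directly. The duality argument is replaced by the binomial theorem and the fact that a polynomial with infinitely many zeros vanishes.

## 1. Introduction

### The theorem

Let $X$ be a smooth variety over an algebraically closed field $k$ of characteristic $0$. Let $f$ be a function on $X$, let $j:U\hookrightarrow X$ be the complement of its zero locus, and let $M$ be a holonomic left $\mathcal D_U$-module. Consider the $\mathcal D_X[s]$-module $E=j_*(M[s]f^s)$, on which vector fields act by
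$$\xi(mf^s)=\bigl(\xi m+s\,\xi(f)f^{-1}m\bigr)f^s .$$
A *lattice* is a finitely generated $\mathcal D_X[s]$-submodule $L\subset E$ with $L|_U=E|_U$. For a $k[s]$-module $A$ and $\lambda\in k$, put $A_\lambda=A/(s-\lambda)A$. Since $j$ is affine, $E_\lambda=j_*(Mf^\lambda)$.

For a holonomic module $F$ on $U$, recall that $j_!F$ is the holonomic extension of $F$ for which restriction
$$\operatorname{Hom}(j_!F,N)\longrightarrow \operatorname{Hom}(F,N|_U) \tag{1}$$
is bijective for every coherent $\mathcal D_X$-module $N$ (see the Appendix). Thus, for a lattice $L$, the identity of $Mf^\lambda$ extends to canonical maps
$$j_!(Mf^\lambda)\xrightarrow{\ \alpha_\lambda\ }L_\lambda\xrightarrow{\ \beta_\lambda\ }j_*(Mf^\lambda).$$

**Theorem** ([BG, Theorem 1]). *There is a finite union $\Lambda\subset k$ of cosets of $\mathbb Z$ such that, for every lattice $L$:*

1. *For $\lambda\notin\Lambda$, both $\alpha_\lambda$ and $\beta_\lambda$ are isomorphisms. In particular, $L_\lambda\simeq j_{!*}(Mf^\lambda)$.*
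2. *For $\lambda\in\Lambda$ with $\lambda\ll0$, the map $\beta_\lambda$ is an isomorphism.*
3. *For $\lambda\in\Lambda$ with $\lambda\gg0$, the map $\alpha_\lambda$ is an isomorphism.*

Here $\lambda\gg0$ means $\lambda=\lambda_0+n$, with $\lambda_0\in\Lambda$ fixed and $n\in\mathbb Z$ sufficiently large. The meaning of $\lambda\ll0$ is analogous.

### Previous proofs

The assertions about $\beta_\lambda$ follow quickly from Bernstein's b-function lemma. The difficulty lies in $\alpha_\lambda$.

To treat it, Beilinson and Gaitsgory introduce derived duality over $\mathcal D_X\otimes A$ for $A=k[s]$, $k[s]_{(s-\lambda)}$ and $k(s)$, with biduality and base change. Using holonomicity of the generic and special fibres, they show that the dual of a localized lattice is concentrated in degree zero and is again a localized lattice. They then deduce the statements about $j_!$ from those about $j_*$.

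Related descriptions of $j_!$ appear in Ginzburg [G], and versions for several functions appear in Wu–Zhou [WZ]. As I recall them, these also rest on duality. The proof in [BG] is the simplest earlier proof I know. This account is from memory, as I could not search the literature.

### What is new

The new contribution is the direct proof of Proposition (b) below. It shows that a homomorphism out of $L_\lambda$, defined over $U$, extends uniquely to $X$ by clearing denominators. The argument uses no duality, derived categories, or holonomicity of the fibres $L_\lambda$. It gives explicit ranges for $\lambda$ and works for arbitrary target modules.

The shift operator and the chain of lattices in §2.1 are classical [B1, K], and Proposition (a) is the usual argument, also used in [BG]. The idea behind (b) is suggested by Deligne's formula [D] for coherent $\mathcal O$-modules,
$$\varinjlim_n\operatorname{Hom}(f^nF,N)=\operatorname{Hom}(F|_U,N|_U),$$
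although we do not use that formula.

### What is assumed

Suppose $X$ is affine, and put $D=\Gamma(X,\mathcal D_X)$ and $D_U=\Gamma(U,\mathcal D_X)$. We use the basic facts that $D[s]$ is Noetherian and that $D_U$ is the two-sided Ore localization of $D$ at the powers of $f$. In particular, every element of $D_U$ has the form $Pf^{-n}$ with $P\in D$, and restriction to $U$ is $N\mapsto N[f^{-1}]$.

The only substantial input is the classical result that [BG] also takes as its starting point.

**Bernstein's lemma** ([B1, B2]). *For $X$ affine and $m\in\Gamma(U,M)$, there is a nonzero $b\in k[s]$ such that $b(s)\,mf^s\in D[s]\cdot(fm)f^s$.*

## 2. Proof of the theorem

The maps $\alpha_\lambda$ and $\beta_\lambda$ commute with restriction to open subsets of $X$. If the theorem holds on each member of a finite affine cover, it holds on $X$ with the union of the sets $\Lambda$. So we assume that $X$ is affine and identify sheaves with their global sections.

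### 2.1. A chain of lattices

Choose generators $m_1,\dots,m_r$ of $M$ over $D_U$. Let $u$ be the column with entries $u_i=m_if^s$, and put
$$L(n)=\sum_i D[s]\,f^nu_i\subset E\qquad(n\in\mathbb Z).$$

The $u_i$ generate $E$ over $D_U[s]$. Indeed, the set of $m\in M$ with $mf^s\in\sum_i D_U[s]u_i$ contains the $m_i$ and is stable under functions and vector fields on $U$, so it equals $M$. Hence each $L(n)$ is a lattice, and $E=\bigcup_nL(n)$.

Any lattice $L$ contains the $f^nu_i$ for large $n$, and its finitely many generators lie in a single $L(p)$. Therefore
$$L(q)\subset L\subset L(p)\qquad\text{for some integers }p\le q. \tag{2}$$

Define a bijection $\tau:E\to E$ by $\tau(m(s)f^s)=(f\,m(s+1))f^s$. The formula for the action of vector fields shows that $\tau$ is $D$-linear. Thus
$$\tau^n\bigl(P(s)u_i\bigr)=P(s+n)f^nu_i\qquad(P\in D[s],\ n\in\mathbb Z). \tag{3}$$

Let $b$ be the product of the polynomials given by Bernstein's lemma for $m_1,\dots,m_r$. Then $b(s)L(0)\subset L(1)$, and applying $\tau^n$ gives
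$$b(s+n)L(n)\subset L(n+1)\subset L(n). \tag{4}$$

### 2.2. Specialization

**Proposition.** *Let $L$ be a lattice satisfying (2), and let $\lambda\in k$.*

**(a)** *If $b(\lambda+i)\ne0$ for all integers $i<q$, then $\beta_\lambda$ is an isomorphism.*

**(b)** *If $b(\lambda+i)\neq0$ for all integers $i\ge p$, then restriction*
$$\operatorname{Hom}_D(L_\lambda,N)\longrightarrow\operatorname{Hom}_{D_U}\bigl(L_\lambda[f^{-1}],N[f^{-1}]\bigr)$$
*is bijective for every $D$-module $N$, and $\alpha_\lambda$ is an isomorphism.*

*Proof.* We use the following observation.

$(*)$ If $A\subset B$ are $k[s]$-modules and each element of $B/A$ is killed by a polynomial not vanishing at $\lambda$, then $A_\lambda\to B_\lambda$ is bijective.

Indeed, $s-\lambda$ acts bijectively on $B/A$, and the snake lemma applies.

**(a)** Each element of $E$ lies in some $L(n)$ with $n\le q$. By (4), the polynomial $\prod_{n\le i<q}b(s+i)$ multiplies it into $L(q)\subset L$. Apply $(*)$ to $L\subset E$.

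**(b)** *Presentations of $L_\lambda$.* For $n\ge q$, the polynomial $\prod_{p\le i<n}b(s+i)$ kills $L/L(n)$, by (2) and (4). So $L(n)_\lambda\to L_\lambda$ is an isomorphism by $(*)$.

Since $D[s]$ is Noetherian, there is an $\ell\times r$ matrix $R(s)$ over $D[s]$ whose rows generate the relations among the $u_i$. By (3) and the bijectivity of $\tau$, the rows of $R(s+n)$ generate the relations among the $f^nu_i$. Let $e_n\in(L_\lambda)^r$ be the class of $f^nu$, so that $e_{n+1}=fe_n$. Reducing modulo $s-\lambda$, we obtain:

$(**)$ For every $n\ge q$, the $D$-module $L_\lambda$ is generated by the entries of $e_n$, with defining relations $R(\lambda+n)e_n=0$.

In the rest of the proof, a bar denotes the image after inverting $f$.

*Injectivity.* Suppose $\varphi:L_\lambda\to N$ restricts to zero on $U$. Then some $f^n$ kills $\varphi(e_q)$, so $\varphi(e_{q+n})=0$. By $(**)$, $\varphi=0$.

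*Surjectivity.* Let $\psi:L_\lambda[f^{-1}]\to N[f^{-1}]$ be $D_U$-linear. Clearing denominators in $\psi(\bar e_q)$, choose $c\geq q$ and $v\in N^r$ with $\psi(\bar e_c)=\bar v$. Then $\psi(\bar e_{c+n})=f^n\bar v$ for all $n\ge0$. By $(**)$, the assignment $e_{c+n}\mapsto f^nv$ defines an extension of $\psi$ provided that
$$\varepsilon_n:=R(\lambda+c+n)\,f^nv\in N^\ell$$
is zero. Applying $\psi$ to the relations in $(**)$ shows that $\bar\varepsilon_n=0$ for all $n\geq 0$. We claim that $\varepsilon_n=0$ for large $n$.

Let $d$ bound the orders of the differential operators in $R$, and put $\delta(P)=Pf-fP$, so that $\delta^{d+1}R=0$. Right multiplication by $f$ is the sum of two commuting operators: left multiplication by $f$, and $\delta$. The binomial theorem therefore gives, for $n\ge d$,
$$\varepsilon_n=f^{\,n-d}\,y(n),\qquad\text{where}\quad y(z)=\sum_{i=0}^d\binom zi f^{\,d-i}\,(\delta^iR)(\lambda+c+z)\,v .$$
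Here $y(z)$ is a **polynomial** in $z$ with coefficients in $N^\ell$.

Since $\bar\varepsilon_n=0$, we have $\bar y(n)=0$ for all integers $n\ge d$. As $k$ has characteristic $0$, every coefficient of $\bar y$ vanishes. Hence a single power $f^h$ kills the finitely many coefficients of $y$. It follows that $\varepsilon_n=0$ for $n\ge d+h$, which proves surjectivity.

*Identification with $j_!$.* By surjectivity, the identity of $Mf^\lambda$ extends to a map $\gamma:L_\lambda\to j_!(Mf^\lambda)$. Both $\alpha_\lambda\gamma$ and $\gamma\alpha_\lambda$ restrict to the identity on $U$. The first is the identity by the injectivity proved above, and the second by (1). ∎

### 2.3. Conclusion

Put $\Lambda=\{\text{roots of }b\}+\mathbb Z$. This set does not depend on $L$.

For $\lambda\notin\Lambda$, both parts of the Proposition apply. In particular, $L_\lambda$ is identified with the image of $\beta_\lambda\alpha_\lambda$, which is $j_{!*}(Mf^\lambda)$ by definition. Since $b$ has finitely many roots, in each coset of $\mathbb Z$ part (a) applies for $\lambda\ll0$ and part (b) applies for $\lambda\gg0$. This proves the Theorem. ∎

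## 3. Complements

This section is not needed for the Theorem.

**The ranges can be sharp.** Take $X=\mathbb A^1$, $f=t$, $M=\mathcal O_U$ and $L=D[s]t^s$. Then $b=s+1$, $p=q=0$, and $L_\lambda=D/D(t\partial_t-\lambda)$. For integer $\lambda$, the Proposition gives $j_*\mathcal O_U$ when $\lambda\le-1$ and $j_!\mathcal O_U$ when $\lambda\ge0$. These modules are not isomorphic, so neither range can be enlarged.

**The refinements in [BG] also follow.** Write $A_{(\lambda)}$ for the localization of a $k[s]$-module $A$ at the ideal $(s-\lambda)$. Call a quasi-coherent submodule of $E$ or $E_{(\lambda)}$ *full* if it equals the ambient module over $U$. The next statement comprises Theorems 2 and 3 of [BG].

**Corollary.**

(i) *The $\mathcal D_X[s]_{(\lambda)}$-module $E_{(\lambda)}$ is finitely generated and has a least full submodule $E^{\min}_{(\lambda)}$. The quotient is killed by a power of $s-\lambda$, and is zero for $\lambda\notin\Lambda$. The canonical map $j_!(Mf^\lambda)\to E^{\min}_{(\lambda)}/(s-\lambda)$ is an isomorphism.*

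(ii) *Let $L\subset E$ be any full submodule. Then $L_{(\lambda)}=E_{(\lambda)}$ for $\lambda\notin\Lambda$ and for $\lambda\ll0$ in $\Lambda$. Moreover, $L$ is finitely generated if and only if $L_{(\lambda)}=E^{\min}_{(\lambda)}$ for all $\lambda\gg0$ in $\Lambda$.*

*Proof.* We may take $X$ affine. The construction below commutes with passing to smaller affine open sets, so the least full submodules glue.

(i) By (4), $L(n)_{(\lambda)}=L(n+1)_{(\lambda)}$ unless $b(\lambda+n)=0$. So the localized chain stabilizes in both directions, and is constant if $\lambda\notin\Lambda$. Its value for $n\ll0$ is $E_{(\lambda)}$. Its value for $n\gg0$ is the least full submodule, because every full submodule contains the $f^nu_i$ for large $n$.

The quotient is killed by a product of shifts of $b$, hence by a power of $s-\lambda$. The last assertion is Proposition (b) for $L=L(n)$ with $p=q=n\gg0$.

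(ii) Choose $q$ with $L(q)\subset L$. By (4), $L(q)_{(\lambda)}=E_{(\lambda)}$ for $\lambda\notin\Lambda$ and for $\lambda\ll0$, which gives the first assertion. If $L$ is finitely generated, then $L\subset L(p)$ for some $p$, and (4) gives $L(p)_{(\lambda)}=E^{\min}_{(\lambda)}$ for $\lambda\gg0$. The same then holds for $L$.

Conversely, suppose $L_{(\lambda)}=E^{\min}_{(\lambda)}$ for $\lambda\gg0$. Then $L_{(\lambda)}=L(q)_{(\lambda)}$ for all but finitely many $\lambda\in k$. At each exception, $L_{(\lambda)}$ is finitely generated, by (i) and Noetherianity. Adjoining finitely many elements of $L$ to $L(q)$ therefore gives a submodule with the same localization as $L$ at every maximal ideal of $k[s]$. That submodule equals $L$. ∎

## Appendix. The standard background

For convenience, we recall how (1) and Bernstein's lemma follow from textbook D-module theory [B2, Bo]. Both are taken for granted in [BG].

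**The adjunction (1).** This is what defines the map $\alpha_\lambda$ in the statement of the Theorem. If $j_!$ is defined as $\mathbb Dj_*\mathbb D$, with $\mathbb D$ the ordinary duality on the bounded coherent derived category, then for coherent $N$,
$$\operatorname{Hom}(\mathbb Dj_*\mathbb DF,N)=\operatorname{Hom}(\mathbb DN,j_*\mathbb DF)=\operatorname{Hom}(\mathbb D(N|_U),\mathbb DF)=\operatorname{Hom}(F,N|_U).$$
This definition also shows that $j_!$ commutes with restriction to open subsets of $X$.

**Bernstein's lemma.** Over an algebraically closed field of characteristic $0$, direct images preserve holonomicity, and holonomic modules have finite length. Let $K$ be an algebraic closure of $k(s)$. Then $E\otimes_{k[s]}K$ is the direct image of $M_K$ twisted by a rank one connection, so it has finite length. By faithful flatness of $K$ over $k(s)$, the descending chain
$$(D\otimes_k k(s))\cdot(f^nm)f^s\subset E\otimes_{k[s]}k(s)\qquad(n\ge0)$$
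stabilizes. Since $E$ has no $k[s]$-torsion, clearing denominators gives $a(s)(f^nm)f^s\in D[s]\cdot(f^{n+1}m)f^s$ for some $n$ and some nonzero $a\in k[s]$. Now apply $\tau^{-n}$.
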